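\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}

\title[Fresnel integrals and the computation of the zeta function]{\bf Fresnel integrals and the computation of the Riemann zeta function in time $t^{3/10+\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One value of the Riemann zeta function at height $t$ costs about $t^{1/2}$ operations with the Riemann--Siegel formula, and $t^{4/13+o(1)}$ operations and memory with the algorithm of Hiary. We lower the running time to $t^{3/10+\eps}$ and the memory to $t^{1/5+\eps}$. The new algorithm is deterministic and reaches any prescribed accuracy $t^{-\lambda}$. It applies to a class of exponential sums defined by holomorphy and derivative bounds, and hence also to Dirichlet $L$-functions. The sums are transformed into Fresnel integrals with a cubic phase, which are evaluated on rotated paths and tabulated.
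\end{abstract}

\maketitle

\section{Introduction}

Numerical values of $\zeta(\frac12+it)$ for large $t$ are the basis of tests of the Riemann hypothesis and of conjectures on zeros and extreme values. The underlying complexity problem asks for which exponents $\eta$ a single value can be computed with error $O(t^{-\lambda})$, for any fixed $\lambda$, in $t^{\eta+o(1)}$ operations. The Riemann--Siegel formula reduces this task to the sum
\begin{equation}\label{RS}
\sum_{n\le\sqrt{t/2\pi}}n^{-1/2+it},
\end{equation}
and adding its terms one by one gives $\eta=\frac12$. Odlyzko and Sch\"onhage \cite{OS} showed that many neighbouring values can be obtained for little more than this cost. For a single value, Sch\"onhage \cite{S} reached $\eta=\frac38$ and Heath-Brown reached $\eta=\frac13$; see the account in \cite{H1}. Hiary \cite{H2,H1} obtained $\eta=\frac13$ with very little memory, by a method that was later used in large computations \cite{BH}. In \cite{H1} he also proved
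\[
\eta=\tfrac4{13}=0.3076\ldots,\qquad\text{with memory }t^{4/13+o(1)}.
\]
To our knowledge no smaller exponent has been proved since that paper appeared in 2011.

The purpose of the present paper is to show that $\frac4{13}$ can be lowered. For every $\vartheta\in[0,\frac15]$ we compute $\zeta(\sigma+it)$, $0\le\sigma\le1$, with error $O(t^{-\lambda})$ in
\begin{equation}\label{tradeoff}
\text{time }O\big(t^{\frac13-\frac\vartheta6+\eps}\big)\qquad\text{and}\qquad\text{memory }O\big(t^{\vartheta+\eps}\big).
\end{equation}
The choice $\vartheta=\frac15$ gives $\eta=\frac3{10}$. The choice $\vartheta=\frac2{13}$ gives Hiary's exponent with the square root of his memory. The result is asymptotic. We do not claim that $\frac3{10}$ is optimal, and we have not implemented the algorithm.

Our analytic tool comes from the time dependent Schr\"odinger equation. In their study of superoscillations, Aharonov, Behrndt, Colombo and Schlosser \cite[Section~2]{ABCS} treat integrals with a quadratic phase and a Gaussian damping factor by turning the path of integration into a sector where the oscillation becomes decay. Of the remaining factor they use only holomorphy and a growth bound. We apply this Fresnel integral technique to
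\begin{equation}\label{Iintro}
\int_\R e^{-\pi s^2}\phi(s)\,e^{2\pi i(c_1s+c_2s^2+c_3s^3)}\,ds .
\end{equation}
Since the form of $\phi$ is irrelevant, higher Taylor terms, cutoffs and rounding errors in the parameters can all be moved into $\phi$. No asymptotic expansion of \eqref{Iintro} is needed, even where stationary points coalesce. Rotated contours also occur, with sharp cutoffs, in the algorithms of \cite{H1,H2,K}.

The exponent arises as follows. As in \cite{H1}, we cut \eqref{RS} into about $t^{1/3}H^{-2/3}$ blocks on which the phase is a cubic polynomial with cubic term of size $H^2$, and we look the blocks up in precomputed tables. The tables in \cite{H1} have about $H^8$ entries, which leads to $\frac4{13}$. We approximate the quadratic coefficient by a fraction $a/q$ and apply Poisson summation modulo $q$. A typical block then becomes a sum of about $H$ integrals \eqref{Iintro}. If the Gaussians are placed on a grid anchored at the inflection point of the remaining phase, the ratio $c_2/c_3$ takes only a few prescribed values. One parameter disappears and $H^6$ entries suffice. The two costs balance for $H=t^{1/20}$. The approximation by $a/q$, the Poisson summation and the expansion at this point are ideas of Bombieri and Iwaniec \cite{BI}, see also \cite{Hux}, who used them to obtain upper bounds. Here they are used for evaluation to arbitrary accuracy.

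In Section~\ref{sec2} we estimate and compute the integrals \eqref{Iintro}. Section~\ref{sec3} contains the tables and the Poisson transformation. In Section~\ref{sec4} we specify a class of exponential sums in Assumption~\ref{ass} and prove our main result, Theorem~\ref{main}. In Section~\ref{sec5} we verify the assumption in concrete cases and deduce \eqref{tradeoff} for the zeta function and for Dirichlet $L$-functions.

\section{Fresnel integrals with a cubic phase}\label{sec2}

We first fix some conventions. Put $e(z)=e^{2\pi iz}$ and $g(s)=e^{-\pi s^2}$. Let $\lambda\ge1$ and $0<\eps\le\frac1{50}$ be fixed, let $T$ be large, and choose integers
\[
T^\eps\le R\le2T^\eps,\qquad J=\lceil\lambda/\eps\rceil .
\]
The constants implied by $O$ and $\asymp$ may depend on $\lambda$, $\eps$ and the constant $c$ in Assumption~\ref{ass}. We write $A\lessapprox B$ if $A=O(R^CB)$, and we call an error \emph{negligible} if it is $O(T^{C-\lambda})$. In both cases $C$ is an absolute constant. Since $\lambda$ is arbitrary, it suffices to compute up to negligible errors.

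Time means bit operations on a random access machine, and memory is counted in bits. Rational numbers always have $O(\log T)$ digits, and all case distinctions below are exact comparisons of such numbers. The other numerical steps are evaluations of elementary functions, sums, products of boundedly many factors, and fast Fourier transforms. They amplify rounding errors by at most a fixed power of $T$. Hence $O(\log T)$ digits suffice throughout, and each arithmetic operation takes time $\lessapprox1$.

A \emph{window} is a function $w=pg$, where $p$ is a polynomial whose degree and coefficients are $O(1)$. Every window satisfies
\begin{equation}\label{window}
w(s)=O\big(e^{-2(\Re s)^2}\big),\qquad|\Im s|\le1 .
\end{equation}
The next lemma allows us to absorb a slowly varying holomorphic factor into a window.

\begin{lem}\label{absorb}
Let $w$ be a window, let $\phi$ be holomorphic and $O(1)$ on the disc $|s|\le R^2$, and let $p$ be its Taylor polynomial of degree $J$ at $0$. Then $pw$ is a window, and for real $s$
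\begin{align*}
|\phi(s)w(s)-p(s)w(s)|&=O\big(T^{-\lambda}e^{-s^2}\big),\qquad|s|\le R,\\
|w(s)|+|p(s)w(s)|&=O\big(T^{-\lambda}e^{-s^2}\big),\qquad|s|>R .
\end{align*}
In particular, the first estimate holds on $\R$ if $\phi$ is also defined and $O(1)$ on $\R$.
\end{lem}

\begin{proof}
By Cauchy's estimate the $j$-th Taylor coefficient is $O(R^{-2j})$, uniformly in $j$. Thus $pw$ is a window and $\phi-p=O(R^{-J})=O(T^{-\lambda})$ for $|s|\le R$. Both estimates now follow from \eqref{window}.
\end{proof}

For a window $w$ and real $c_1,c_2,c_3$ we consider the Fresnel integral
\begin{equation}\label{I}
I_w(c_1,c_2,c_3)=\int_\R w(s)\,e(P(s))\,ds,\qquad P(s)=c_1s+c_2s^2+c_3s^3 .
\end{equation}

\begin{prop}\label{fresnel}
The integral \eqref{I} has the following properties.
\begin{itemize}
\item[{\rm (i)}] With $Y=1+|c_2|+|c_3|$ one has $I_w(c_1,c_2,c_3)=O\big(e^{-|c_1|/(8Y)}\big)$.
\item[{\rm (ii)}] If $c_1,c_2,c_3$ are rational, then $I_w(c_1,c_2,c_3)$ can be computed with negligible error in time $\lessapprox1$.
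\end{itemize}
\end{prop}

\begin{proof}
Both parts rest on the identity
\begin{equation}\label{ImP}
\Im P(x+iy)=yP'(x)-c_3y^3,\qquad x,y\in\R .
\end{equation}

(i) Put $r=(|c_1|/8Y)^{1/2}$. For $r<1$ the claim is trivial, so let $r\ge1$. If $|x|\le r$ and $|y|\le1$, then
\[
|P'(x)-c_3y^2-c_1|\le4Yr^2=\tfrac12|c_1| .
\]
Hence $\Im P(x+iy)\ge\frac12|c_1y|$ when $y$ has the sign of $c_1$. We replace $[-r,r]$ by the other three sides of the rectangle of height $1$ in this half plane. By \eqref{window} the horizontal side contributes $O(e^{-\pi|c_1|})$. The vertical sides and the two real half lines contribute $O(e^{-r^2})$.

(ii) We may assume $P\ne0$. We discard $|s|>R$, and also intervals with rational endpoints and length at most $T^{-\lambda}$ around the real parts of the zeros of $P'$. The error is negligible. The rest is cut into $O(R)$ intervals $[b,b']$ of length at most $1$.

Fix one of them and let $d(x)=\min(x-b,b'-x)$. Every complex zero of $P'$ has distance at least $d(x)$ from $x\in[b,b']$. Therefore $P'$ has a constant sign $\varsigma$ on $(b,b')$, and $|P'(x)|\ge3|c_3|d(x)^2$. We rotate the path at both endpoints by the angle $\frac\pi4$, that is, we integrate along $s=x+i\varsigma d(x)$. On this path \eqref{ImP} gives
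\begin{equation}\label{tent}
\Im P(s)\ge d(x)|P'(x)|-|c_3|d(x)^3\ge\tfrac23\,d(x)|P'(x)| .
\end{equation}
In particular the integrand is $O(1)$. We cut each of the two legs of the path into $O(\log T)$ pieces $d_0/2\le d(x)\le d_0$ and an end piece of length at most $T^{-\lambda}$, which is discarded.

Consider one such piece. Let $x_0$ be its abscissa with $d(x_0)=d_0$, and put $V=d_0|P'(x_0)|$. The polynomial $P'$ has at most two zeros, both at distance at least $d_0$ from $x_0$. Comparing linear factors we find
\[
|P'(x)|\ge\frac V{4d_0}\quad\text{for }|x-x_0|\le\frac{d_0}2,\qquad
|P'(s)|\le\frac{16V}{d_0}\quad\text{for }|s-x_0|\le3d_0 .
\]
If $V>R$, then $\Im P\ge R/12$ on the piece by \eqref{tent}, and the piece is discarded. If $V\le R$, then $P$ varies by $O(1)$ on the disc of radius $d_0/R$ around any point of the piece, so the integrand is $O(1)$ on these discs. We then cut the piece into $R^2$ equal segments. On each segment the integrand differs by $O(R^{-J})$ from its Taylor polynomial of degree $J$ at the midpoint, and we integrate this polynomial exactly. Altogether there are $O(R^3\log T)$ segments.
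\end{proof}

\section{Quadratic sums and Poisson summation}\label{sec3}

This section provides two further ingredients of the algorithm. The first is the standard combination of Taylor expansion and the fast Fourier transform; cf.\ \cite{OS,S,H1}.

\begin{prop}\label{table}
Let $1\le L\le T$ and let numbers $a_l=O(1)$, $|l|\le L$, be given. In time and memory $\lessapprox L^3$ one can build a table from which
\[
\sum_{|l|\le L}a_l\,e(xl+yl^2)
\]
is obtained, for any rational $x,y$, with negligible error in time $\lessapprox1$.
\end{prop}

\begin{proof}
Choose powers of two with $RL\le n_1<2RL$ and $RL^2\le n_2<2RL^2$. We store the numbers
\[
\sum_{|l|\le L}a_l\,(l/L)^j\,e\Big(\frac{r_1l}{n_1}+\frac{r_2l^2}{n_2}\Big),\qquad 0\le j\le2J,\quad r_1\bmod n_1,\quad r_2\bmod n_2 .
\]
This takes one Fourier transform of length $n_1$ for each pair $(j,r_2)$. Given $x$ and $y$, write $x=r_1/n_1+x'$ and $y=r_2/n_2+y'$ with $|x'|L\le1/R$ and $|y'|L^2\le1/R$. Expanding the exponential to order $J$ shows that $e(x'l+y'l^2)$ equals, up to $O(R^{-J})$, a polynomial in $l/L$ of degree at most $2J$ with bounded coefficients. The required sum is therefore a linear combination of $2J+1$ stored numbers.
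\end{proof}

For coprime integers $a$ and $q\ge1$ let $a\bar a\equiv1\pmod q$, and put
\[
G(a,b;q)=\sum_{r\bmod q}e\Big(\frac{ar^2+br}q\Big),\qquad b\in\Z .
\]
The substitution $r\mapsto r-\bar al$ shows that
\begin{equation}\label{gauss}
G(a,b+2l;q)=e\Big(-\frac{\bar a(l^2+bl)}q\Big)\,G(a,b;q),\qquad l\in\Z .
\end{equation}
For $q\le T$ these sums can be computed in time $\lessapprox1$. Indeed, \eqref{gauss} reduces to $b\in\{0,1\}$. The sum $G(a,1;q)$ equals $G(a,1+q;q)$ for odd $q$, equals $2G(2a,1;q/2)$ for $q\equiv2\pmod4$, and vanishes for $4\mid q$. So only $b=0$ remains. For $a>0$, Gauss's evaluation \cite[Section~1.5]{BEW} states that $G(a,0;q)/\sqrt q$ equals
\[
\Big(\frac qa\Big)(1+i^a),\qquad\Big(\frac aq\Big),\qquad0,\qquad i\Big(\frac aq\Big)\qquad\text{for }q\equiv0,1,2,3\pmod4,
\]
respectively. The Jacobi symbols are found by the Euclidean algorithm.

The second ingredient turns a cubic sum into a sum of Fresnel integrals.

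\begin{prop}\label{poisson}
Let $a,q$ be as above, let $w$ be a window, $H\ge1$, and $u_0,\omega,c_2,c_3\in\R$. With the abbreviation $s=(u-u_0)/(qH)$ one has
\begin{equation}\label{dual}
\sum_{u\in\Z}w(s)\,e\Big(\frac{au^2}q+\omega u+c_2s^2+c_3s^3\Big)
=\sum_bC_b\sum_{l\in\Z}e(x_bl+yl^2)\,I_w\big((\kappa_b-2l)H,c_2,c_3\big).
\end{equation}
Here $b$ takes the two values $\lfloor q\omega\rfloor$ and $\lfloor q\omega\rfloor+1$, and
\[
\kappa_b=q\omega-b\in[-1,1],\quad x_b=-\frac{\bar ab+2u_0}q,\quad y=-\frac{\bar a}q,\quad C_b=H\,G(a,b;q)\,e\Big(\frac{\kappa_bu_0}q\Big).
\]
\end{prop}

\begin{proof}
The function $W(u)=w(s)e(\omega u+c_2s^2+c_3s^3)$ belongs to the Schwartz class. Poisson summation in each residue class modulo $q$ shows that the left hand side of \eqref{dual} equals
\[
\frac1q\sum_{h\in\Z}G(a,h;q)\int_\R W(u)\,e\Big(-\frac{hu}q\Big)du
=H\sum_{h\in\Z}G(a,h;q)\,e\Big(\frac{(q\omega-h)u_0}q\Big)I_w\big((q\omega-h)H,c_2,c_3\big).
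\]
Now write $h=b+2l$ and apply \eqref{gauss}.
\end{proof}

\section{Evaluation of exponential sums}\label{sec4}

We now turn to sums of the form
\begin{equation}\label{S}
S=\sum_{M<n\le M'}\varphi\Big(\frac nM\Big)\,e\Big(TF\Big(\frac nM\Big)\Big),
\end{equation}
where $1\le M\le M'\le2M$ are integers. The phase and the amplitude are subject to the following conditions.

\begin{ass}\label{ass}
Let $0<c<1$ and $\Omega=\{z\in\mathbb C:\operatorname{dist}(z,[1,2])<c\}$.
\begin{enumerate}
\item[{\rm (i)}] The functions $F$ and $\varphi$ are holomorphic on $\Omega$ and bounded by $1/c$, and $F$ is real on $[1,2]$.
\item[{\rm (ii)}] One has $|F'''|\ge c$ and $|F''''|\ge c$ on $[1,2]$.
\item[{\rm (iii)}] The number $T$, and each fixed derivative of $F$ and $\varphi$ at rational points of $[1,2]$, can be computed to $O(\log T)$ digits in time $(\log T)^{O(1)}$.
\end{enumerate}
\end{ass}

\begin{rem}
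The functions $F$ and $\varphi$ may depend on $T$ and $M$, as long as the constants in Assumption~\ref{ass} are uniform. The condition on $F''''$ serves only to arrange the work so that few tables are kept in memory at a time.
\end{rem}

The following theorem is the main result of the paper.

\begin{thm}\label{main}
Suppose that Assumption~\ref{ass} holds, and let $M\le T^{1/2+\eps}$ and $0\le\vartheta\le\frac15$. Then a deterministic algorithm computes the sum \eqref{S} with error $O(T^{-\lambda})$ in
\[
\text{time }O\big(T^{\frac13-\frac\vartheta6+C\eps}\big)\qquad\text{and}\qquad\text{memory }O\big(T^{\vartheta+C\eps}\big),
\]
where $C$ is an absolute constant.
\end{thm}

\begin{proof}
Choose an integer $H$ with $\frac12T^{\vartheta/4}\le H\le T^{\vartheta/4}$ and put $U=(T/H^2)^{1/3}$. We have to reach time $\lessapprox U$ and memory $\lessapprox H^4$. From $H\le T^{1/20}$ we get
\begin{equation}\label{sizes}
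H^6\le T^{3/10}\le U,\qquad TU^{-4}\le T^{-1/5}.
\end{equation}
If $M=O(RU)$, we add the terms of $S$ directly. Otherwise we choose an integer multiple $K$ of $R$ with $M/(2U)\le K\le M/U$. Then
\begin{equation}\label{sizes2}
\frac{TK^3}{M^3}\asymp H^2,\qquad\frac{TK^2}{M^2H^2}\le U,\qquad KH\le RT^{1/4}\le RU .
\end{equation}
We shall twice use the partition of unity given by Poisson summation,
\begin{equation}\label{partition}
\frac1R\sum_{\nu\in\Z}g\Big(s-\frac\nu R\Big)=\sum_{k\in\Z}g(Rk)e(Rks)=1+O(e^{-R^2}),\qquad s\in\R .
\end{equation}

\medskip
\noindent\textit{Step 1.} We reduce $S$ to cubic sums. Let $\cM$ be the set of multiples $m$ of the integer $K/R$ with $M+RK<m\le M'-RK$. It has $\lessapprox U$ elements. The function
\[
\rho(n)=\frac1R\sum_{m\in\cM,\ |n-m|\le RK}g\Big(\frac{n-m}K\Big)
\]
vanishes outside $(M,M']$. By \eqref{partition} it equals $1+O(e^{-R^2})$ for $M+2RK<n\le M'-2RK$. The other $O(RK)$ terms of $S$, weighted with $1-\rho(n)$, are added directly. This takes time $\lessapprox U$ by \eqref{sizes2}.

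Put $f(x)=TF(x/M)$. For $m\in\cM$ let $\alpha_m,\beta_m,\gamma_m$ be rational approximations within $T^{-5}$ to $f'(m)$, $f''(m)/2$ and $f'''(m)/6$, computed by a fixed rule. Let
\[
P_m(u)=\alpha_mu+\beta_mu^2+\gamma_mu^3 .
\]
By Assumption~\ref{ass} and \eqref{sizes2}, both $\beta_m$ and $\gamma_m$ are strictly monotone in $m$. Moreover,
\begin{equation}\label{coeff}
|\gamma_m|\asymp\frac{H^2}{K^3},\qquad\beta_m=O\Big(\frac T{M^2}\Big),\qquad|\beta_{m+K/R}-\beta_m|\asymp\frac{H^2}{RK^2}.
\end{equation}
On the disc $|s|\le R^2$, Taylor's theorem and \eqref{sizes} give
\[
f(m+Ks)-f(m)-P_m(Ks)=O\big(1+T(R^2/U)^4\big)=O(1).
\]
So Lemma~\ref{absorb} applies to $\varphi((m+Ks)/M)\,e(f(m+Ks)-f(m)-P_m(Ks))$. It yields a window $w_m$, computable in time $\lessapprox1$, such that the remaining part of $S$ is, up to a negligible error,
\begin{equation}\label{blocks}
\frac1R\sum_{m\in\cM}e(f(m))\,B_m,\qquad B_m=\sum_{u\in\Z}w_m\Big(\frac uK\Big)e(P_m(u)).
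\end{equation}
We call $B_m$ a \emph{block}. The blocks may be evaluated in any order, and only the running total is stored.

\medskip
\noindent\textit{Step 2.} Suppose that the blocks are short, $K<R^2H$. We round $\gamma_m$ down to a multiple $\gamma'$ of $(R^2K)^{-3}$ and absorb $e((\gamma_m-\gamma')K^3s^3)$ into the window by Lemma~\ref{absorb}. Up to a negligible error, $B_m$ becomes a linear combination with bounded coefficients of $O(1)$ sums
\[
\sum_{|u|\le RK}a_u\,e(\alpha_mu+\beta_mu^2),\qquad a_u=(u/K)^jg(u/K)\,e(\gamma'u^3).
\]
For each $\gamma'$ the tables of Proposition~\ref{table} cost $\lessapprox K^3\lessapprox H^3$. By \eqref{coeff} there are $\lessapprox H^2$ values of $\gamma'$. Since $\gamma_m$ is monotone, they occur one after the other as $m$ increases. The total time is $\lessapprox U+H^5\lessapprox U$, and the memory is $\lessapprox H^3$. This settles the case $K<R^2H$, and from now on we assume
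\[
Q:=\frac K{R^2H}\ge1 .
\]

\medskip
\noindent\textit{Step 3.} We attach a fraction to each block. Let $a/q$ be the last convergent of the continued fraction of $\beta_m$ with denominator at most $Q$. Then
\begin{equation}\label{dirichlet}
1\le q\le Q,\qquad\Big|\beta_m-\frac aq\Big|\le\frac1{qQ}.
\end{equation}
We put $\Lambda=Q/q$, so that $qH=K/(R^2\Lambda)$.

Let $\mathcal T$ be the set of all triples $(m,a,q)\in\cM\times\Z^2$ that satisfy \eqref{dirichlet}. By \eqref{coeff} and $M^2\le R^2T$, a given $q$ occurs with
\[
O(1+qT/M^2)\lessapprox qT/M^2
\]
values of $a$. Consecutive values of $\beta_m$ are $\asymp R^{-5}Q^{-2}$ apart, so a given pair $(a,q)$ occurs with $\lessapprox Q/q$ values of $m$. Hence, by \eqref{sizes2},
\begin{equation}\label{count}
\sum_{(m,a,q)\in\mathcal T}\frac Qq\ \lessapprox\ \sum_{q\le Q}\frac{qT}{M^2}\cdot\frac{Q^2}{q^2}\ \lessapprox\ \frac{TQ^2}{M^2}\le U .
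\end{equation}
We can therefore afford time $\lessapprox\Lambda$ for each block.

\medskip
\noindent\textit{Step 4.} We split a block along a grid anchored at an inflection point. Fix $m$ and put $\delta=\beta_m-a/q$. The polynomial $P_m(u)-au^2/q$ has its inflection point at $u_*=-\delta/(3\gamma_m)$. Define
\[
\mu=\gamma_m(qH)^3,\qquad u_\nu=u_*+\frac\nu R\,qH,\qquad\nu\in\Z .
\]
From \eqref{coeff} and \eqref{dirichlet} we obtain
\begin{equation}\label{mu}
|\mu|\asymp\frac{H^2}{R^6\Lambda^3},\qquad\frac{|u_*|}{qH}=\frac{|\delta|(qH)^2}{3|\mu|}=O(R^6\Lambda^2).
\end{equation}
By \eqref{partition} we may insert the factor $\frac1R\sum_\nu g((u-u_\nu)/(qH))$ into $B_m$. If $|u_\nu|>2RK$, then for each $u$ either $|u|>RK$ or $|u-u_\nu|>RqH$. These indices together contribute a negligible amount. There remain $\lessapprox\Lambda$ indices, and by \eqref{mu} they satisfy
\begin{equation}\label{nu}
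\frac{|\nu|}R\le\frac{|u_*|+2RK}{qH}=O(R^6\Lambda^2).
\end{equation}

Fix such an index $\nu$ and put $s=(u-u_\nu)/(qH)$. For $|s|\le R^2$ we have $|qHs/K|\le1$. By \eqref{window} and Lemma~\ref{absorb}, the product $w_m(u/K)g(s)$ can thus be replaced by a window $w(s)$. Taylor expansion at $u_\nu$ gives the exact identity
\begin{equation}\label{anchor}
P_m(u)=\frac{au^2}q+\theta+\omega u+\frac{3\nu\mu}R\,s^2+\mu s^3
\end{equation}
with explicit rational $\theta$ and $\omega$. Now we apply Proposition~\ref{poisson} with $u_0=u_\nu$. Up to a negligible error, $B_m$ becomes a linear combination of $\lessapprox\Lambda$ sums
\begin{equation}\label{Sigma}
\Sigma=\sum_{l\in\Z}e(xl+yl^2)\,I_w\Big((\kappa-2l)H,\frac{3\nu\mu}R,\mu\Big),\qquad|\kappa|\le1 .
\end{equation}
The coefficients of this combination are $O(qH)$. Each coefficient, together with the data $x,y,\kappa,w$, is found in time $\lessapprox1$. By \eqref{count} the total number of sums \eqref{Sigma} is $\lessapprox U$.

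Let $\Lambda_0$ be the power of two with $\Lambda_0\le\Lambda<2\Lambda_0$. By \eqref{mu} and \eqref{nu}, the quantity $Y$ in Proposition~\ref{fresnel} is $O(1+H^2/\Lambda_0)$. Also $|\kappa-2l|\ge|l|$. Part (i) of that proposition therefore allows us to restrict \eqref{Sigma} to
\begin{equation}\label{L}
|l|\le L:=\big\lceil R(1+H/\Lambda_0)\big\rceil .
\end{equation}
If $\Lambda_0\ge H$, then $L\lessapprox1$, and $\Sigma$ is computed term by term with Proposition~\ref{fresnel}~(ii). One pass through $\cM$ handles all these blocks in time $\lessapprox U$.

\medskip
\noindent\textit{Step 5.} We tabulate the sums \eqref{Sigma} for a fixed $\Lambda_0<H$. Round $\mu$ down to a multiple $\mu'$ of $\Delta=R^{-10}\Lambda_0^{-2}$, and round $\kappa$ down to a multiple $\kappa'$ of $(R^2H)^{-1}$. This multiplies the integrands in \eqref{Sigma} by the reciprocal of
\[
\phi(s)=e\Big((\mu-\mu')\Big(s^3+\frac{3\nu}Rs^2\Big)+(\kappa-\kappa')Hs\Big).
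\]
The function $\phi$ does not depend on $l$ and has modulus one on $\R$. By \eqref{nu} it is $O(1)$ for $|s|\le R^2$. We absorb it by Lemma~\ref{absorb}. Up to a negligible error, $\Sigma$ becomes a linear combination with bounded coefficients of $O(1)$ sums
\begin{equation}\label{standard}
\sum_{|l|\le L}a_l\,e(xl+yl^2),\qquad a_l=I_{s^jg}\Big((\kappa'-2l)H,\frac{3\nu\mu'}R,\mu'\Big).
\end{equation}

For fixed $\Lambda_0$ and $\mu'$ the sequence $(a_l)$ depends only on $\nu$, $\kappa'$ and $j$. There are $\lessapprox\Lambda_0^2$ values of $\nu$ by \eqref{nu}, $\lessapprox H$ values of $\kappa'$, and $O(1)$ values of $j$. For each triple we compute $(a_l)$ by Proposition~\ref{fresnel}~(ii) and build the table of Proposition~\ref{table}. Since $L\lessapprox H/\Lambda_0$, all tables belonging to $(\Lambda_0,\mu')$ take time and memory
\begin{equation}\label{batch}
\lessapprox\ \Lambda_0^2\cdot H\cdot\Big(\frac H{\Lambda_0}\Big)^3=\frac{H^4}{\Lambda_0}.
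\end{equation}
By \eqref{mu} there are $\lessapprox H^2/\Lambda_0$ values of $\mu'$. Summing over $\mu'$ and $\Lambda_0$, we see that all tables are built in time $\lessapprox H^6\le U$. With their help each sum \eqref{Sigma} takes time $\lessapprox1$. This proves the bound for the running time if all tables are kept.

\medskip
\noindent\textit{Step 6.} To obtain the memory bound, we treat the pairs $(\Lambda_0,\mu')$ one after the other and erase the tables after each pair. By \eqref{batch} the memory is then $\lessapprox H^4$. It remains to list the blocks belonging to a pair without searching through all of $\cM$.

We run through the integers $q$ with $\Lambda_0\le Q/q<2\Lambda_0$. Since $\gamma_m$ is monotone, the $m\in\cM$ with
\[
\mu'\le\gamma_m(qH)^3<\mu'+\Delta
\]
are consecutive, and their range is found by bisection. If it is not empty, let $\mathcal J$ be the interval spanned by the corresponding $\beta_m$. At most $q|\mathcal J|+3$ integers $a$ have $a/q$ within $1/(qQ)$ of $\mathcal J$. For each of them a second bisection yields the $m$ in the range that satisfy \eqref{dirichlet}. We evaluate $B_m$ if $(a,q)$ is the pair attached to $m$ in Step~3, and skip $m$ otherwise. In this way each block with $\Lambda_0<H$ is evaluated exactly once.

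Every triple in $\mathcal T$ is visited at most once. For fixed $q$ there are $\lessapprox H^2$ values of $\mu'$, and the corresponding intervals $\mathcal J$ are disjoint with total length $O(T/M^2)$. By \eqref{sizes2} and \eqref{count} the listing takes time
\[
\lessapprox\ \#\mathcal T+\sum_{q\le Q}\Big(H^2+\frac{qT}{M^2}\Big)\ \lessapprox\ U+KH+\frac{TQ^2}{M^2}\ \lessapprox\ U .
\]
This completes the proof.
\end{proof}

\begin{rem}
The gain comes from \eqref{anchor}, where the quadratic coefficient is determined by $\mu$ and the integer $\nu$. For a grid unrelated to $u_*$ it would be an independent parameter with about $H^2$ rounded values when $\Lambda\asymp1$. The tables would then have size $H^8$, and the equation $H^8=U$ gives back the exponent $\frac4{13}$.
\end{rem}

\section{Applications to zeta and $L$-functions}\label{sec5}

We now apply Theorem~\ref{main} to concrete sums. The first two applications together prove the following theorem, which contains the result announced in the introduction.

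\begin{thm}\label{zeta}
Fix $\lambda\ge1$, $\eps>0$, $0\le\vartheta\le\frac15$ and a primitive Dirichlet character $\chi$. For $0\le\sigma\le1$ and $t\ge2$, a deterministic algorithm computes $L(\sigma+it,\chi)$ with error $O(t^{-\lambda})$ in time $O(t^{1/3-\vartheta/6+\eps})$ and memory $O(t^{\vartheta+\eps})$. The constants depend only on $\lambda$, $\eps$ and $\chi$. In particular, $\zeta(\frac12+it)$ can be computed with error $O(t^{-\lambda})$ in time $O(t^{3/10+\eps})$ and memory $O(t^{1/5+\eps})$.
\end{thm}

Since $L(s,\chi)$ and its derivative grow polynomially, we may assume that $\sigma$ and $t$ are rational with $O(\log t)$ digits. We may also assume that $t$ is large. Below, $\eps$ and $R\asymp t^\eps$ are as in Section~\ref{sec2}. At the end $\eps$ is divided by an absolute constant.

\subsection*{(I) Dirichlet polynomials}
Let $\chi$ have modulus $k$ and consider
\begin{equation}\label{D}
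D(s',\chi)=\sum_{n\le N}\chi(n)n^{-s'},\qquad N=t^{(1+\eps)/2},
\end{equation}
for rational $s'=\sigma'+it'$ with $0\le\sigma'\le3$ and $|t'|\asymp t$. We split the sum into residue classes modulo $k$ and then into dyadic ranges. Apart from $O(1)$ terms and explicit factors, this leaves $O(\log t)$ sums of $(n+\omega)^{-s'}$ over $M<n\le M'\le2M$, with rational $0<\omega\le1$ and $M\le N$. Each of them is $M^{-s'}$ times a sum \eqref{S} with
\[
T=\frac{|t'|}{2\pi},\qquad F(z)=-\operatorname{sgn}(t')\log\Big(z+\frac\omega M\Big),\qquad\varphi(z)=\Big(z+\frac\omega M\Big)^{-\sigma'}.
\]
For $z\in[1,2]$ we have $1\le z+\omega/M\le3$. Hence Assumption~\ref{ass} holds with $c=\frac1{100}$, and $M\le T^{1/2+\eps}$ for large $t$. By Theorem~\ref{main}, the sum \eqref{D} can be computed with negligible error in time $\lessapprox t^{1/3-\vartheta/6}$ and memory $\lessapprox t^\vartheta$.

\subsection*{(II) The zeta function and Dirichlet $L$-functions}
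We use the usual smoothed form of the approximate functional equation; cf.\ \cite[Section~5.2]{IK}. The functional equation reads
\[
L(s,\chi)=X(s)L(1-s,\bar\chi),\qquad X(s)=\epsilon_\chi\Big(\frac k\pi\Big)^{\frac12-s}\frac{\Gamma(\frac{1-s+\mathfrak a}2)}{\Gamma(\frac{s+\mathfrak a}2)},
\]
where $\chi(-1)=(-1)^{\mathfrak a}$, $\mathfrak a\in\{0,1\}$, and $\epsilon_\chi$ is the root number. Let $s=\sigma+it$. We integrate $L(s+z,\chi)t^{z/2}e^{z^2}/z$ along the lines $\Re z=\pm2$. On the left line we apply the functional equation and replace $z$ by $-z$. The residue theorem gives
\begin{equation}\label{afe}
L(s,\chi)=\frac1{2\pi i}\int_{\Re z=2}\Big(L(s+z,\chi)+X(s-z)\,t^{-z}L(1-s+z,\bar\chi)\Big)t^{z/2}e^{z^2}\frac{dz}z+O(e^{-t}).
\end{equation}
The error term accounts for the pole at $z=1-s$ when $k=1$.

For any fixed $A\ge3$, the function $X(s-z)$ is holomorphic in the strip $1\le\Re z\le A$. By Stirling's formula it is $O((t+|\Im z|)^{1/2+\Re z})$ there. Moving the line to $\Re z=A$, we see that the terms $n>N$ of the two Dirichlet series contribute
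\[
O\Big(t^{1/2}\sum_{n>N}\big(\sqrt t/n\big)^A\Big)=O\big(t^{2-A\eps/2}\big),
\]
which is negligible for large $A$. So both $L$-functions under the integral in \eqref{afe} may be replaced by the sums \eqref{D}.

The new integrand is holomorphic for $1\le\Re z\le3$ and is $O(t^Ce^{-(\Im z)^2/2})$ there, with an absolute constant $C$. The trapezoidal rule with step $1/R$, truncated at $|\Im z|\le R$, therefore has error $O(t^Ce^{-R})$. It requires $O(R^2)$ values of $X$, which are given by Stirling's series, and $O(R^2)$ sums of the type treated in (I). This proves Theorem~\ref{zeta}. \qed

\subsection*{(III) Monomial phases}
Let $r\notin\{0,1,2,3\}$ be a fixed rational number and let $x>0$ be rational. The sum
\[
\sum_{M<n\le M'}e(xn^r)
\]
has the form \eqref{S} with $T=xM^r$, $F(z)=z^r$ and $\varphi=1$. Assumption~\ref{ass} holds with a constant $c$ depending only on $r$. For $M\le T^{1/2}$ the sum can thus be computed with error $O(T^{-\lambda})$ in time $O(T^{3/10+\eps})$ and memory $O(T^{1/5+\eps})$.

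\end{document}
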